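\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.0in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Om{\Omega}
\def\Up{\Upsilon}
\def\vep{\varepsilon}
\def\pa{\partial}
\def\K{\mathcal{K}}
\def\O{\mathcal{O}}
\def\F{\mathcal{F}}
\def\g{\mathfrak{g}}
\def\loc{\mathrm{loc}}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Partial Regularity via the Mean Value Inequality]{Partial Regularity for Generated Jacobian Equations via the Mean Value Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jhaveri's partial regularity theorem for generated Jacobian equations. The mean value inequality, applied to a potential and to its dual, replaces the regularity theory of the Monge--Amp\`ere equation.
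\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the partial regularity theorem of Jhaveri \cite{J} for generated Jacobian equations, of which we give an elementary proof.
A \emph{generating function} $G=G(x,y,t)$ assigns a map $T_u$ to a function $u$ on $\Om\subset\R^n$ through the system
\begin{equation}\label{eq:generate}
G_x(x,T_u(x),t)=\nabla u(x),\qquad G(x,T_u(x),t)=u(x),
\end{equation}
whose unknowns are $T_u(x)$ and $t$.
Given probability densities $f$ on $\Om$ and $g$ on $\Up$, the \emph{second boundary value problem} for the \emph{generated Jacobian equation} is to solve $|\det\nabla T_u|=f/g(T_u)$ with $T_u(\Om)=\Up$. Its weak form is
\[
(T_u)_\#f=g.
\]

The choice $G=x\cdot y-t$ gives the Monge--Amp\`ere equation, and $G=-c(x,y)-t$ gives optimal transport with cost $c$.
Generating functions that are nonlinear in $t$ occur in reflector design \cite{KW,GK}.
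Regularity at every point requires convexity conditions on the domains and curvature conditions on $G$ \cite{Caf,T,GK}. We impose neither.

\subsection{Structure of $G$}\label{sec:structure}

The assumptions are those of \cite{J}.
The sets $X,Y\subset\R^n$ are open, $G\in C^{2,\alpha}_\loc(X\times Y\times\R)$ for some $\alpha\in(0,1)$, and $G_t<0$.
There is an open set $\g\subset X\times Y\times\R$, whose fibers in $t$ are intervals, such that
\begin{gather}
(y,t)\mapsto(G_x,G)(x,y,t)\ \text{ is injective on }\{(y,t):(x,y,t)\in\g\},\tag{G-Twist}\\
x\mapsto-(G_y/G_t)(x,y,t)\ \text{ is injective on }\{x:(x,y,t)\in\g\},\tag{G*-Twist}\\
E:=G_{xy}-G_{xt}\otimes G_y/G_t\ \text{ is invertible on }\g.\tag{G-Nondeg}
\end{gather}
The system \eqref{eq:generate} is always solved within $\g$.

\subsection{Statement of Main Result}

Solutions are $G$-convex functions, as recalled in Section~\ref{sec:Gconvex}.
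As in \cite[Sections 2.2 and 2.3]{J}, a solution and its $G$-transform are understood to be locally semiconvex.
Remark~\ref{rmk:semiconvex} shows that this understanding is needed, both there and here.

\begin{theorem}\label{thm:main}
Let $G$ be as in Section~\ref{sec:structure}. Let $f$ and $g$ be continuous probability densities, bounded away from zero and infinity, on bounded open sets $\Om\subset X$ and $\Up\subset Y$. Let $u:\Om\to\R$ be a $G$-convex solution of $(T_u)_\#f=g$.
Then there are relatively closed null sets $\mathscr S_\Om\subset\Om$ and $\mathscr S_\Up\subset\Up$ with the following properties.
\begin{enumerate}
\item The map $T_u:\Om\setminus\mathscr S_\Om\to\Up\setminus\mathscr S_\Up$ is a homeomorphism. It and its inverse are of class $C^{0,\beta}_\loc$ for every $\beta<1$.
\item If $G\in C^{k+2,\alpha}_\loc(\Om\times\Up\times\R)$, $f\in C^{k,\alpha}_\loc(\Om)$, and $g\in C^{k,\alpha}_\loc(\Up)$ for some $k\ge0$ and $\alpha\in(0,1)$, then this map is a diffeomorphism of class $C^{k+1,\alpha}_\loc$.
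\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.1]{J}, with the small addition that the singular sets do not depend on $\beta$.

The idea of the proof is visible when $G=x\cdot y-t$ and $f=g=1$.
Write $u=\frac12|x|^2+w$ and $u^*=\frac12|y|^2+\tilde w$, where $u^*$ is the Legendre transform, and suppose that $|w|,|\tilde w|\le\vep$.
Since $\det D^2u=\det D^2u^*=1$, the arithmetic--geometric mean inequality shows that $w$ and $\tilde w$ are both subharmonic. Young's inequality says that $w+\tilde w\ge0$.
So, for a radial mollifier $\varphi$,
\[
-\tilde w*\varphi\;\le\;-\tilde w\;\le\;w\;\le\;w*\varphi.
\]
On the other hand, $w(x)+\tilde w(T_ux)=-\frac12|x-T_ux|^2\le0$.
The map $T_u$ preserves volume and moves points by $O(\vep^{1/2})$, so the integral of $w+\tilde w$ over a ball is $O(\vep^{3/2})$.
The two ends of the chain therefore differ by $O(\vep^{3/2})$, and they are smooth.
Taylor's formula now gives a better quadratic approximation of $u$ at a smaller scale.
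For general $G$, we run this argument on the function $u(x)-G(x,y,v(y))$, where $v$ is the dual potential. It is never necessary to transform $G$.

In optimal transport, partial regularity is due to Figalli \cite{F} and Figalli and Kim \cite{FK} for quadratic cost, and to De Philippis and Figalli \cite{DF} for general cost. See \cite{CLLLW} for a recent dimension bound on the singular set in the quadratic case.
The proofs in \cite{DF} and \cite{J} compare $u$ with solutions of the Monge--Amp\`ere equation, first by compactness and then by barriers. They rest on the interior regularity theory of that equation and use separate iterations for $C^{1,\beta}$ and for higher regularity.
Goldman and Otto \cite{GO} instead linearize to Laplace's equation, by constructing competitors in the Eulerian formulation of optimal transport. Their method was extended to continuous densities in \cite{G} and to general costs in \cite{OPR}. It uses minimality, which a general generated Jacobian equation does not provide.
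Savin's theorem on flat viscosity solutions \cite{S} reaches the linearized equation through a Harnack inequality.

From \cite{DF,J} we keep the plan of starting at points of twice differentiability and iterating with affine renormalizations.
From \cite{GO,OPR} we take the Laplacian as the model, the renormalization by the exponential of a trace-free matrix, and the idea of carrying a localization of the transport through the iteration.
The ingredient that we have not seen elsewhere is the two-sided use of the mean value inequality described above.
It removes the need for compactness, barriers, competitors, and Harnack inequalities, and a single iteration yields both parts of the theorem.
No result of the papers just mentioned is used.
Beyond calculus, we need only the basic properties of semiconvex functions, invariance of domain, Campanato's description of $C^{2,\alpha}$, and, when $k\ge1$, the Schauder bootstrap.

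\subsection{Organization}
Section~\ref{sec:prelim} describes the solution at points of twice differentiability.
Section~\ref{sec:proof} reduces Theorem~\ref{thm:main} to two local statements, which are proved in Sections~\ref{sec:C1b} and~\ref{sec:higher}.

\section{Preliminaries}\label{sec:prelim}

In this section we introduce the function on which the whole argument is run, and we derive the equations that it satisfies almost everywhere.

\subsection{$G$-convexity and Duality}\label{sec:Gconvex}

Call $(x,y)\in\Om\times Y$ a \emph{contact pair} if there is a $t$ such that $(x,y,t)\in\g$, $G(\cdot,y,t)\le u$ in $\Om$, and equality holds at $x$.
The function $u$ is \emph{$G$-convex} if every $x\in\Om$ belongs to a contact pair.
Its \emph{$G$-transform} is
\[
v(y):=\sup\{t: G(x,y,t)=u(x)\text{ for some }x\in\Om\}.
\]
Since $G_t<0$, the number $t$ attached to a contact pair $(x,y)$ is $v(y)$.
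If $u$ is differentiable at $x$, then by (G-Twist) the only contact pair over $x$ is $(x,T_u(x))$.

As agreed, $u$ and $v$ are locally semiconvex in $\Om$ and $\Up$.
This is automatic, for instance, if $\Om\Subset X$ and the parameters $(y,t)$ above stay in a compact subset of $Y\times\R$.
We use the following standard facts about a locally semiconvex function $w$ (see \cite[Chapter 6]{EG}).
It is locally Lipschitz. Its subdifferential $\pa^-w$ is continuous at each point where $w$ is differentiable.
It is twice differentiable almost everywhere, in the sense that it has a second-order Taylor expansion (Alexandrov's theorem).
Its distributional Laplacian is at least the trace of its pointwise Hessian.

Define the \emph{gap function}
\[
\Phi(x,y):=u(x)-G(x,y,v(y))\qquad\text{on }\Om\times\Up.
\]
It vanishes at contact pairs.
Moreover $\Phi(\cdot,y)\ge0$ whenever $y$ belongs to a contact pair, and such $y$ are dense in $\Up$ because $(T_u)_\#f=g>0$. By continuity,
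\[
\Phi\ge0\qquad\text{in }\Om\times\Up.
\]
Hence, at a contact pair,
\begin{equation}\label{eq:first}
G_x(x,y,v(y))\in\pa^-u(x)\qquad\text{and, if }y\in\Up,\qquad-(G_y/G_t)(x,y,v(y))\in\pa^-v(y).
\end{equation}
Both $\Phi(\cdot,y)$ and $\Phi(x,\cdot)$ are locally semiconvex, the latter because $-G$ is $C^2$ and increasing in $t$.
We abbreviate $E(x,y,v(y))$ to $E(x,y)$.

\subsection{Two Monge--Amp\`ere-type Equations}

A contact pair $(x,y)\in\Om\times\Up$ is \emph{good} if $u$ is twice differentiable at $x$ and $v$ is twice differentiable at $y$.

\begin{lemma}\label{lem:good}
Let $(\bar x,\bar y)$ be a good pair, and let $E$, $P:=D_x^2\Phi$, and $Q:=D_y^2\Phi$ be evaluated there.
\begin{enumerate}
\item[(i)] Along a sequence of contact pairs, $x_j\to\bar x$ if and only if $y_j\to\bar y$.
\item[(ii)] The matrices $P$ and $Q$ are positive definite, and
\[
\Phi(\bar x+\xi,\bar y+\eta)=\tfrac12|P^{1/2}\xi-P^{-1/2}E\eta|^2+o(|\xi|^2+|\eta|^2).
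\]
Contact pairs $(\bar x+\xi,\bar y+\eta)$ satisfy $\eta=E^{-1}P\xi+o(|\xi|)$ as $\xi\to0$.
\item[(iii)] $\det P=|\det E|\,f(\bar x)/g(\bar y)$ and $\det Q=|\det E|\,g(\bar y)/f(\bar x)$.
\end{enumerate}
Almost every $x\in\Om$ and almost every $y\in\Up$ belongs to a good pair.
\end{lemma}

\begin{proof}
(i) Suppose $x_j\to\bar x$.
By \eqref{eq:first}, the values $(G_x,G)(x_j,y_j,v(y_j))$ converge to $(\nabla u(\bar x),u(\bar x))=(G_x,G)(\bar x,\bar y,v(\bar y))$.
The map in (G-Twist) has Jacobian determinant $G_t\det E\ne0$.
By the implicit function theorem and the openness of $\g$, the same values are taken at points $(x_j,y_j',t_j')\in\g$ with $y_j'\to\bar y$. By (G-Twist), $y_j=y_j'$.

Suppose instead that $y_j\to\bar y$. Then $v(y_j)\to v(\bar y)$ and, by \eqref{eq:first}, $-(G_y/G_t)(x_j,y_j,v(y_j))\to\nabla v(\bar y)$.
The map in (G*-Twist) has the invertible derivative $-E^T/G_t$, and the same reasoning gives $x_j\to\bar x$.

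(ii) The function $\Phi$ has a second-order expansion at its minimum point $(\bar x,\bar y)$. Since $\nabla v(\bar y)=-G_y/G_t$, this expansion is the nonnegative quadratic form
\[
q(\xi,\eta)=\tfrac12P\xi\cdot\xi-\xi\cdot E\eta+\tfrac12Q\eta\cdot\eta.
\]
On contact pairs, $q=o(|\xi|^2+|\eta|^2)$. A nonnegative quadratic form satisfies $|\nabla q|^2\le Cq$, so on contact pairs
\[
E\eta=P\xi+o(|\xi|+|\eta|)\qquad\text{and}\qquad E^T\xi=Q\eta+o(|\xi|+|\eta|).
\]
As $E$ is invertible, $|\xi|$ and $|\eta|$ are comparable, and $\eta=E^{-1}P\xi+o(|\xi|)$.
By (i), these relations apply to every small $\xi$. Therefore $E^T=QE^{-1}P$.
Thus $P\ge0$ is invertible and $Q=E^TP^{-1}E$, which proves (ii).

(iii) By (i) and (ii), the set $T_u^{-1}(\bar y+E^{-1}PB_s)$ lies, up to a null set, between the balls $B_{s-o(s)}(\bar x)$ and $B_{s+o(s)}(\bar x)$.
Comparing masses as $s\to0$ gives $f(\bar x)=g(\bar y)|\det(E^{-1}P)|$.
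The formula for $\det Q$ follows from $Q=E^TP^{-1}E$.

Finally, preimages of null sets under $T_u$ are null, so $(x,T_u(x))$ is good for almost every $x$.
Choose a $\sigma$-compact set of full measure consisting of such $x$.
By (i), $T_u$ is continuous on it. Its image is therefore $\sigma$-compact, and has full measure in $\Up$ by the push-forward condition.
\end{proof}

The next remark concerns the hypotheses only and plays no part in the proof.

\begin{remark}\label{rmk:semiconvex}
In \cite{J}, semiconvexity is recorded as a consequence of $G\in C^2_\loc$. Without some uniformity it can fail, and the theorem fails with it.
Let $Y=\Up=(0,1)$, and let $I_j\subset\Up$ be disjoint open intervals whose union is dense and has measure $1/2$. Set $Z:=\Up\setminus\bigcup I_j$.
Let $u_0$ be a convex function on $\Om_0:=(0,1/2)$ with $(u_0')_\#1=\mathbf 1_Z$. Its Legendre transform $v_0$ equals an affine function $\ell_j$ on $I_j$.
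Set $\Om_j:=I_j+1$, $X=\Om:=\Om_0\cup\bigcup\Om_j$, and $f=g=1$. Define
\[
G:=xy-t\ \text{ for }x\in\Om_0,\qquad G:=\ell_j(y)+\chi_j(x,y)\big(1-\tfrac12(x-1-y)^2\big)-t\ \text{ for }x\in\Om_j.
\]
Here $\chi_j:\Om_j\times Y\to[0,1]$ is smooth, vanishes for $y\notin I_j$, and equals $1$ on an open neighborhood $U_j$ of $\{y=x-1\}$.
The structure conditions hold on
\[
\g:=\{x\in\Om_0,\ |t-v_0(y)|<\tfrac12\}\cup\textstyle\bigcup_j\{(x,y)\in U_j,\ |t-v_0(y)-1|<\tfrac12\}.
\]
Let $u:=u_0$ on $\Om_0$ and $u:=0$ elsewhere. Then $u$ is $G$-convex, with $v=v_0+\mathbf 1_{\Up\setminus Z}$.
The map $T_u$ equals $u_0'$ on $\Om_0$ and $x-1$ elsewhere. It pushes $f$ to $g$, but it jumps on a dense subset of $\Om_0$.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

When the hypotheses of part (2) hold, we take $\alpha$ to be the exponent given there.
Fix a good pair $(\bar x,\bar y)$. Let $\K\subset\Om\times\Up$ be a product of closed balls centered at $\bar x$ and $\bar y$, so small that $(x,y,v(y))\in\g$ on $\K$.
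Let $\omega$ be a concave modulus of continuity for $f$ and $g$ on these balls. In part (2) we take $\omega(s)=Cs^\alpha$.

A \emph{frame} based at a contact pair $(x_0,y_0)\in\K$ is a system of affine coordinates
\[
x=x_0+rL\xi,\qquad y=\hat y+rR\eta,
\]
denoted $\F=(r,L,R,\hat y)$, in which $r>0$ and the matrices $L$ and $R$ satisfy
\begin{equation}\label{eq:frame}
L^TE(x_0,y_0)R=\Id\qquad\text{and}\qquad f(x_0)|\det L|=g(y_0)|\det R|.
\end{equation}
The frame is \emph{localized} if $\{(\xi,\eta)\in B_2\times B_2\}\subset\K$ and every contact pair with $\xi\in B_1$ or $\eta\in B_1$ has $(\xi,\eta)\in B_2\times B_2$.
We set $\Phi_\F(\xi,\eta):=r^{-2}\Phi(x,y)$ and
\[
\vep(\F):=\sup_{B_2\times B_2}\big|\Phi_\F-\tfrac12|\xi-\eta|^2\big|,\qquad
\rho(\F):=r(|L|+|R|),\qquad
\delta(\F):=\omega(\rho)+\frac{\rho^{2+\alpha}}{r^2},
\]
where $|\cdot|$ is the operator norm.
The first quantity measures flatness, and the last will bound all errors coming from the data.
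Since $\Phi$ vanishes at contact pairs, in a localized frame
\begin{equation}\label{eq:displacement}
|\xi-\eta|\le\sqrt{2\vep(\F)}\quad\text{for every contact pair with $\xi\in B_1$ or $\eta\in B_1$.}
\end{equation}
From now on, constants, including those in $O(\cdot)$, may depend on the data and on $\K$, but not on the frame or its base.

We first produce flat frames near $(\bar x,\bar y)$.
With $P$ and $E$ as in Lemma~\ref{lem:good}, set $\bar L:=P^{-1/2}$, $\bar R:=E^{-1}P^{1/2}$, and $m:=|\bar L|+|\bar R|+1$.
Let $\vep_*$ and $r_*$ be the constants that Theorem~\ref{thm:C1b} below assigns to $m$.
By Lemma~\ref{lem:good}(iii), $(r,\bar L,\bar R,\bar y)$ is a frame based at $(\bar x,\bar y)$.
By parts (i) and (ii) of that lemma, we can fix $r\le r_*$ so small that, in this frame,
\begin{itemize}
\item $B_3\times B_3$ lies in $\K$, and $|\Phi_\F-\frac12|\xi-\eta|^2|\le\vep_*/2$ there;
\item every contact pair with $\xi\in B_{5/4}$ or $\eta\in B_{5/4}$ lies in $B_{3/2}\times B_{3/2}$.
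\end{itemize}
For a nearby contact pair $(x_0,y_0)$, take $\hat y:=y_0$ and $L:=\lambda\bar L$, and let \eqref{eq:frame} determine $R$ and $\lambda>0$.
As $x_0\to\bar x$, Lemma~\ref{lem:good}(i) gives $y_0\to\bar y$, and hence $(L,R)\to(\bar L,\bar R)$.
Since $\Phi$ is continuous, $\bar x$ has an open neighborhood $\O$ such that every contact pair with $x_0\in\O$ is the base of a localized frame $\F=(r,L,R,\hat y)$ with
\begin{equation}\label{eq:start}
r\le r_*,\qquad|L|+|R|\le m,\qquad\text{and}\qquad\vep(\F)\le\vep_*.
\end{equation}

Theorem~\ref{thm:C1b} now applies. For each $\beta\in(0,1)$, any two contact pairs $(x_0,y_0)$ and $(x,y)$ with $x_0\in\O$ satisfy
\begin{equation}\label{eq:holder}
\max\{|x-x_0|,|y-y_0|\}\le C_\beta d^\beta\qquad\text{whenever}\qquad d:=\min\{|x-x_0|,|y-y_0|\}\le c_\beta.
\end{equation}
In particular, $x=x_0$ if and only if $y=y_0$.
So the contact pairs over $\O$ form the graph of a map $T:\O\to\Up$ of class $C^{0,\beta}_\loc$.
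By \eqref{eq:first}, $\nabla u=G_x(x,T,v(T))$ almost everywhere in $\O$. Hence $u\in C^1(\O)$ and $T=T_u$ throughout $\O$.

Let $\Om'$ be the union of the sets $\O$ over all good pairs.
By \eqref{eq:holder}, $T_u$ is continuous and injective on $\Om'$. By invariance of domain it is an open map there, so $\Up':=T_u(\Om')$ is open.
Its inverse is of class $C^{0,\beta}_\loc(\Up')$, again by \eqref{eq:holder}.
The set $\Om'\times\Up'$ contains all good pairs, so $\mathscr S_\Om:=\Om\setminus\Om'$ and $\mathscr S_\Up:=\Up\setminus\Up'$ are null by Lemma~\ref{lem:good}.
This proves part (1).

Under the hypotheses of part (2), Theorem~\ref{thm:higher} gives $T_u\in C^{k+1,\alpha}_\loc(\Om')$.
The identity $|\det\nabla T_u|=f/g(T_u)>0$ holds at good pairs, and so everywhere in $\Om'$ by continuity.
The inverse function theorem completes the proof.
\qed

\medskip
In part (2), \eqref{eq:first} also shows that $v\in C^2(\Up')$. Thus $\Om'$ and $\Up'$ are exactly the two projections of the set of good pairs, and they do not depend on $k$ or $\alpha$.

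\section{$C^{1,\beta}$-regularity}\label{sec:C1b}

This section proves the $\vep$-regularity statement used above. We keep the notation of Section~\ref{sec:proof} and set $\gamma:=(1+\alpha)/2$.

\begin{theorem}\label{thm:C1b}
For every $m>0$ there are $\vep_*,r_*>0$ with the following property.
If $(x_0,y_0)$ is the base of a localized frame satisfying \eqref{eq:start}, then \eqref{eq:holder} holds for every contact pair $(x,y)$ and every $\beta\in(0,1)$.
The constants $c_\beta$ and $C_\beta$ may depend on $m$ and $r$, but not on $(x_0,y_0)$.
\end{theorem}

The theorem is obtained by iterating the following improvement of flatness.

\begin{proposition}\label{prop:step}
There are constants $\theta,\vep_*\in(0,1/20]$ and $C_0$ such that the following holds.
If $\F=(r,L,R,\hat y)$ is a localized frame with $\vep(\F)\le\vep_*$, then there is a localized frame $\F'=(\theta r,L',R',\hat y')$ with the same base such that
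\[
\vep(\F')\le\theta^\gamma\vep(\F)+C_0\delta(\F)\qquad\text{and}\qquad|L'|+|R'|\le(1+C_0\vep(\F))(|L|+|R|).
\]
\end{proposition}

We need two lemmas. The first is the mean value argument from the introduction. The second checks its hypotheses in a frame.

\begin{lemma}\label{lem:mean}
Let $w,\tilde w\in C(B_1)$ be bounded in absolute value by $2\vep$. Suppose that, for some $\kappa\ge0$,
\[
\Delta w\ge-\kappa,\qquad\Delta\tilde w\ge-\kappa,\qquad w+\tilde w\ge-\kappa\quad\text{in }B_1,\qquad\text{and}\qquad\int_{B_{1/2}}(w+\tilde w)\le\kappa,
\]
the first two inequalities being in the sense of distributions.
Then there is a polynomial $q(\xi)=a+b\cdot\xi+\frac12N\xi\cdot\xi$, with $N$ symmetric and trace-free and $|b|+|N|\le C\vep$, such that
\[
|w-q|+|\tilde w+q|\le C(\vep|\xi|^3+\kappa)\qquad\text{in }B_{1/4}.
\]
Here $C$ depends only on $n$.
\end{lemma}

\begin{proof}
Fix a smooth radial probability density $\varphi$ supported in $B_{1/4}$, and set $h:=w*\varphi$ and $\tilde h:=\tilde w*\varphi$.
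The last two hypotheses give $\|w+\tilde w\|_{L^1(B_{1/2})}\le C\kappa$. Hence, in $B_{1/4}$,
\[
|h+\tilde h|+|\Delta h+\Delta\tilde h|\le C\kappa.
\]
As $\Delta h,\Delta\tilde h\ge-\kappa$, it follows that $|\Delta h|\le C\kappa$.
By the mean value inequality, $w\le h+C\kappa$ and $\tilde w\le\tilde h+C\kappa$. Therefore
\[
h-C\kappa\le-\tilde h-C\kappa\le-\tilde w\le w+\kappa\le h+C\kappa,
\]
where $C$ varies from term to term. That is, $|w-h|+|\tilde w+h|\le C\kappa$ in $B_{1/4}$.
The derivatives of $h$ up to order three are bounded by $C\vep$.
We can thus take $q$ to be the second-order Taylor polynomial of $h$ at $0$, minus $\Delta h(0)|\xi|^2/(2n)$.
\end{proof}

\begin{lemma}\label{lem:frame}
Let $\F$ be a localized frame with $\vep:=\vep(\F)\le1/8$, and let $\delta:=\delta(\F)$. Set
\[
\Psi:=\Phi_\F-\tfrac12|\xi-\eta|^2,\qquad w(\xi):=\Psi(\xi,0),\qquad\tilde w(\eta):=\Psi(0,\eta)-\Psi(0,0).
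\]
Then
\begin{equation}\label{eq:split}
|\Psi(\xi,\eta)-w(\xi)-\tilde w(\eta)|\le C\delta\qquad\text{in }B_1\times B_1,
\end{equation}
and $w$ and $\tilde w$ satisfy the hypotheses of Lemma~\ref{lem:mean} with $\kappa=C(\vep^{3/2}+\delta)$.
\end{lemma}

\begin{proof}
Clearly $|w|,|\tilde w|\le2\vep$.
The base pair has $\xi=0$, so it lies in $B_2\times B_2$. All points of $B_2\times B_2$ are therefore within $C\rho$ of $(x_0,y_0)$ in the original variables.
By the definition of $\delta$, and since $|L||R|\ge c$ by \eqref{eq:frame},
\begin{equation}\label{eq:errors}
\omega(C\rho)+\rho+\rho^\alpha+(|L|+|R|)^2\rho^\alpha\le C\delta.
\end{equation}
By Lemma~\ref{lem:good} and localization, almost every $\xi\in B_1$ and almost every $\eta\in B_1$ belongs to a good pair lying in $B_2\times B_2$.
Recall also that $v$ is Lipschitz on $\K$.

\medskip
\emph{Step 1: The variables separate.}
For almost every $\eta\in B_1$, let $(x',y)$ be the corresponding good pair, so that $\nabla v(y)=-(G_y/G_t)(x',y,v(y))$.
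For every $x$ with $\xi\in B_1$, the Lipschitz map $y\mapsto G_x(x,y,v(y))$ then has derivative
\[
G_{xy}+G_{xt}\otimes\nabla v(y)=E(x_0,y_0)+O(\rho^\alpha).
\]
The term $u(x)$ does not contribute to the mixed derivative of $\Phi$. So \eqref{eq:frame} and \eqref{eq:errors} give
\[
D_{\xi\eta}\Psi=\Id-L^T\big(E(x_0,y_0)+O(\rho^\alpha)\big)R=O(\delta).
\]
Integrating in $\eta$ and then in $\xi$ proves \eqref{eq:split}.
Since $\Psi(\xi,\xi)=\Phi_\F(\xi,\xi)\ge0$, we also obtain $w+\tilde w\ge-C\delta$.

\medskip
\emph{Step 2: Both $w$ and $\tilde w$ are almost subharmonic.}
Let $(x,y)$ be a good pair lying in $B_2\times B_2$, and let $P$ and $Q$ be its matrices from Lemma~\ref{lem:good}.
By \eqref{eq:frame},
\[
(\det L)^2|\det E(x_0,y_0)|\frac{f(x_0)}{g(y_0)}=1=(\det R)^2|\det E(x_0,y_0)|\frac{g(y_0)}{f(x_0)}.
\]
So, by Lemma~\ref{lem:good}(iii) and \eqref{eq:errors}, the positive definite matrices $L^TPL$ and $R^TQR$ have determinant $1+O(\delta)$.
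By the arithmetic--geometric mean inequality, both have trace at least $n-C\delta$.

Now $D_x^2\Phi(x,y)=D^2u(x)-G_{xx}(x,y,v(y))$. Replacing $y$ by $\hat y$ gives
\[
D_x^2\Phi(x,\hat y)=P+O(\rho^\alpha).
\]
Similarly, $D_y^2\Phi(x,y)=-G_tD^2v(y)-W$, where
\[
W:=G_{yy}+G_{yt}\otimes\nabla v+\nabla v\otimes G_{yt}+G_{tt}\nabla v\otimes\nabla v
\]
is bounded and $\alpha$-H\"older in $x$. Replacing $x$ by $x_0$ gives
\[
D_y^2\Phi(x_0,y)=\mu Q+O(\rho^\alpha),\qquad\text{where}\qquad0<\mu:=\frac{G_t(x_0,y,v(y))}{G_t(x,y,v(y))}=1+O(\rho).
\]
In the coordinates of the frame, by \eqref{eq:errors}, these identities read
\[
D^2w=L^TPL-\Id+O(\delta)\qquad\text{and}\qquad D^2\tilde w=\mu R^TQR-\Id+O(\delta).
\]
Thus $\Delta w,\Delta\tilde w\ge-C\delta$ almost everywhere in $B_1$. By semiconvexity, the same holds in the sense of distributions.

\medskip
\emph{Step 3: The sum $w+\tilde w$ has small integral.}
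Let $\tau$ be the map $T_u$ written in the coordinates of the frame.
By \eqref{eq:frame}, it pushes $f_\F(\xi):=f(x)/f(x_0)$ to $g_\F(\eta):=g(y)/g(y_0)$. Both densities are $1+O(\delta)$ in $B_1$.
By \eqref{eq:displacement}, the set $D:=\tau^{-1}(B_{1/2})$ is contained in $B_1$ and differs from $B_{1/2}$ by a set of measure at most $C\vep^{1/2}$.
At contact pairs $\Psi\le0$, so \eqref{eq:split} gives $\tilde w\circ\tau\le-w+C\delta$ in $D$. Hence
\[
\int_{B_{1/2}}\tilde w\,g_\F=\int_D(\tilde w\circ\tau)f_\F\le-\int_Dwf_\F+C\delta\le-\int_{B_{1/2}}w+C(\vep^{3/2}+\delta).
\]
Replacing $g_\F$ by $1$ on the left costs at most $C\delta$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Write $\vep=\vep(\F)$ and $\delta=\delta(\F)$. The constants $C$ in this proof do not depend on $\theta$.
Let $q$, $b$, and $N$ be given by Lemmas~\ref{lem:mean} and~\ref{lem:frame}, and set $M:=e^{N/2}$.
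This matrix is symmetric and has determinant one. So
\[
L':=LM^{-1},\qquad R':=RM,\qquad\hat y':=\hat y+rRb
\]
define a frame $\F'$ of radius $\theta r$ with the same base. The bound on $|L'|+|R'|$ follows from $|N|\le C\vep$.

The new coordinates are given by $\xi=\theta M^{-1}\xi'$ and $\eta=b+\theta M\eta'$. For $\xi,\eta\in B_2$,
\begin{equation}\label{eq:new}
\theta(\xi'-\eta')=M\xi-M^{-1}(\eta-b)=\xi-\eta+b+\tfrac12N(\xi+\eta)+O(\vep^2).
\end{equation}
Since $N$ is symmetric, squaring gives
\[
\tfrac12\theta^2|\xi'-\eta'|^2=\tfrac12|\xi-\eta|^2+q(\xi)-q(\eta)+O(\vep^2).
\]
If $\vep_*$ is small depending on $\theta$, then $\xi'\in B_2$ implies $|\xi|\le3\theta<1/4$, and likewise for $\eta'$ and $\eta$.
So, for $(\xi',\eta')\in B_2\times B_2$, \eqref{eq:split} and Lemma~\ref{lem:mean} give
\[
\Phi_\F(\xi,\eta)=\tfrac12|\xi-\eta|^2+q(\xi)-q(\eta)+O(\vep\theta^3+\vep^{3/2}+\delta).
\]
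Subtracting the last two identities and dividing by $\theta^2$, we find
\[
\vep(\F')\le C\theta\vep+C\theta^{-2}(\vep^{3/2}+\delta).
\]
Choose first $\theta$ with $C\theta\le\theta^\gamma/2$, and then $\vep_*$ with $C\theta^{-2}\vep_*^{1/2}\le\theta^\gamma/2$. This gives the bound on $\vep(\F')$.

It remains to check that $\F'$ is localized. Its set $B_2\times B_2$ lies in that of $\F$, hence in $\K$.
A contact pair with $\xi'$ or $\eta'$ in $B_1$ has $\xi$ or $\eta$ in $B_1$.
By \eqref{eq:displacement} and \eqref{eq:new}, it satisfies $|\xi'-\eta'|\le C\theta^{-1}\vep^{1/2}$, which is less than $1$ if $\vep_*$ is small.
So both $\xi'$ and $\eta'$ lie in $B_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C1b}]
Decrease $\vep_*$ so that $1+C_0\vep_*\le\theta^{-\alpha/6}$.
Starting from the given frame $\F_0$, apply Proposition~\ref{prop:step} repeatedly to get frames $\F_j=(r_j,L_j,R_j,\hat y_j)$ with $r_j=\theta^jr$.
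Writing $\vep_j:=\vep(\F_j)$, $\delta_j:=\delta(\F_j)$, and $m_j:=|L_j|+|R_j|$, we have
\begin{equation}\label{eq:recursion}
\vep_{j+1}\le\theta^\gamma\vep_j+C_0\delta_j,\qquad m_{j+1}\le(1+C_0\vep_j)m_j,\qquad\delta_j=\omega(r_jm_j)+r_j^\alpha m_j^{2+\alpha}.
\end{equation}
As long as $\vep_i\le\vep_*$ for all $i<j$, we have $m_j\le m\theta^{-j\alpha/6}$, and so
\begin{equation}\label{eq:delta}
\delta_j\le\omega(mr\theta^{j/2})+m^{2+\alpha}r^\alpha\theta^{j\alpha/2}.
\end{equation}
Choose $r_*$ so that $C_0$ times the right-hand side is at most $(1-\theta^\gamma)\vep_*$ for all $j\ge0$ and $r\le r_*$.
By induction, $\vep_j\le\vep_*$ for all $j$, and the iteration never stops.
By \eqref{eq:recursion} and \eqref{eq:delta}, $\vep_j\to0$ uniformly in the base. Hence, for every $\sigma\in(0,1)$,
\[
m_j\le C_\sigma r_j^{-\sigma}.
\]

By \eqref{eq:frame}, $|L_j^{-1}|+|R_j^{-1}|\le Cm_j$.
In the frame $\F_j$, the base pair has $\xi=0$, and so $|\eta|\le1/2$ by \eqref{eq:displacement}.
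Therefore a contact pair $(x,y)$ with $d\le cr_j/m_j$ has $\xi\in B_1$ or $\eta\in B_1$.
By localization, it lies in $B_2\times B_2$, as does the base pair. We conclude that
\[
d\le c_\sigma r_j^{1+\sigma}\qquad\Longrightarrow\qquad\max\{|x-x_0|,|y-y_0|\}\le4r_jm_j\le C_\sigma r_j^{1-\sigma}.
\]
Take the largest $j$ allowed, or let $j\to\infty$ if $d=0$. This proves \eqref{eq:holder} with $\beta=(1-\sigma)/(1+\sigma)$.
\end{proof}

\section{Higher Regularity}\label{sec:higher}

For H\"older continuous densities, the frames just constructed flatten at the optimal rate, so no second iteration is needed.

\begin{theorem}\label{thm:higher}
Assume the hypotheses of Theorem~\ref{thm:main}(2), and let $\O$ be as in Section~\ref{sec:proof}.
Then $u\in C^{k+2,\alpha}_\loc(\O)$ and $T_u\in C^{k+1,\alpha}_\loc(\O)$.
\end{theorem}

\begin{proof}
Let $x_0\in\O$, and let $\F_j$ be the frames based at $(x_0,T_u(x_0))$ from the proof of Theorem~\ref{thm:C1b}. All constants below are independent of $x_0$.
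Since $\omega(s)=Cs^\alpha$, \eqref{eq:delta} and \eqref{eq:recursion} show that $\vep_j$ decays geometrically. Hence $m_j\le C$.
Returning to \eqref{eq:recursion}, we find $\delta_j\le Cr_j^\alpha$ and then, because $\gamma>\alpha$, $\vep_j\le Cr_j^\alpha$.
Taking $\eta=0$ in the definition of $\vep_j$ gives
\[
\big|u(x)-G(x,\hat y_j,v(\hat y_j))-\tfrac12|L_j^{-1}(x-x_0)|^2\big|\le Cr_j^{2+\alpha}\qquad\text{for }|x-x_0|\le cr_j.
\]
The functions $G(\cdot,\hat y_j,v(\hat y_j))$ are uniformly of class $C^{2,\alpha}$.
So, for every $x_0\in\O$ and every small $s$, the function $u$ is within $Cs^{2+\alpha}$ of a quadratic polynomial in $B_s(x_0)$.
By Campanato's theorem \cite{Cam}, this property implies $u\in C^{2,\alpha}_\loc(\O)$.

By \eqref{eq:generate}, the pair $(T_u,v\circ T_u)$ is obtained from $(x,u,\nabla u)$ by inverting the map in (G-Twist).
By (G-Nondeg) and the inverse function theorem, it is a $C^{k+1,\alpha}_\loc$ function of $(x,u,\nabla u)$.
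This proves the theorem for $k=0$.

Let $k\ge1$. By Lemma~\ref{lem:good} and continuity,
\[
\det\big(D^2u-G_{xx}(x,T_u,v(T_u))\big)=|\det E(x,T_u)|\frac{f}{g(T_u)}\qquad\text{everywhere in }\O,
\]
and the matrix on the left is positive definite.
This is an equation $F(x,u,\nabla u,D^2u)=0$ in which $F$ is of class $C^{k,\alpha}$ and is elliptic at $u$.
For $k\ge1$, every $C^2$ solution of such an equation is of class $C^{k+2,\alpha}_\loc$, by the Schauder bootstrap \cite[Lemma 17.16]{GT}.
Hence $u\in C^{k+2,\alpha}_\loc(\O)$, and so $T_u\in C^{k+1,\alpha}_\loc(\O)$.
\end{proof}

\end{document}
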